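\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\BV}{BV}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{Th}{Theorem}
\newtheorem{Le}{Lemma}
\newtheorem{Con}{Conjecture}

\begin{document}

\title{Dimension and propagation of singular measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a homogeneous system of differential equations has a tempered measure solution with non-zero compactly supported singular part if and only if its characteristic set is not covered by finitely many hyperplanes. In particular, the Cantor part of the gradient of a wave may appear and disappear. Small dimension restores propagation: for the wave equation on~$\R^{1+2}$, the mass of a solution on a set of packing dimension less than~$\frac52$ is controlled by its singular mass in any time slab.
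\end{abstract}

\section{Introduction}\label{s1}
There are two classical facts about the jumps of a function~$u$ on~$\R^n$. If~$u\in\BV$, then~$\nabla u$ vanishes on sets of dimension less than~$n-1$, and its singular part consists of the~$(n-1)$-dimensional jump part and the Cantor part (see~\cite{AFP}). If~$u$ is a piecewise smooth solution of a hyperbolic system, then its jumps travel along rays (see~\cite{CL}).

The first fact has grown into a theory of measures that obey differential or Fourier constraints. Roginskaya and Wojciechowski~\cite{RW} viewed it as an uncertainty principle, and Stolyarov and Wojciechowski~\cite{SW} extended it to pure derivatives of higher order; for further dimension estimates, see~\cite{ADHR,AW,St}. Let~$A(D)=\sum_{|\beta|=m}A_\beta D^\beta$ be an operator with constant matrix coefficients that acts on~$\mathbb{C}^N$-valued distributions on~$\R^n$. Its characteristic set is
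\begin{equation*}
Z=\{\xi\in\R^n\mid \ker A(\xi)\ne\{0\}\}.
\end{equation*}
By a measure we mean a Radon measure, possibly infinite and vector-valued, and~$\mu^s$ denotes the singular part of~$\mu$ with respect to the Lebesgue measure. The basic structure theorem is due to De Philippis and Rindler~\cite{DR}.
\begin{Th}\label{Structure}
If~$A(D)\mu=0$, then~$\frac{d\mu}{d|\mu|}(x)\in\bigcup_{\xi\ne0}\ker A(\xi)$ for~$|\mu^s|$-almost every~$x$.
\end{Th}
All these results are local. We ask what remains of the second fact: does the equation force~$\mu^s$ to propagate? Banica and Burq~\cite{BB} obtained such propagation for systems that reduce to transport along a vector field. For the wave equation, the singular support of~$\mu$ propagates, but this does not settle the question, because a singularity may travel in the form of a summable function. It turns out that the answer depends on the dimension of~$\mu^s$. For general singular measures, only a trivial obstruction exists.
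\begin{Th}\label{Criterion}
Let~$H$ be a proper linear subspace of~$\R^n$. The following are equivalent.
\begin{enumerate}
\item The set~$Z$ is not contained in a finite union of hyperplanes~$v_j^\perp$ with~$v_j\notin H$.
\item There is a measure~$\mu$, tempered as a distribution, such that~$A(D)\mu=0$, $\mu^s\ne0$, and~$\mu^s$ is supported within a bounded distance of~$H$.
\end{enumerate}
In this case, one may take~$\mu=a\nu+h$, where~$a$ is a constant vector, $\nu\geq0$ is singular, and~$h\in L^p_{\mathrm{loc}}$ for all~$p<2$.
\end{Th}
The main case is~$H=\{0\}$. It shows that in two or more space dimensions the wave equation has a solution whose singular part is a probability measure compactly supported in space-time. The exponent~$2$ is sharp. There is a version of this phenomenon for gradient measures. Consider the operator
\begin{equation*}
L=D_t+A_1D_1+\ldots+A_dD_d
\end{equation*}
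on~$\R^{1+d}$, where the~$A_j$ are real symmetric matrices. If they commute, then~$Lu=0$ splits into scalar transport equations, and the singular part of~$\nabla u$ is transported.
\begin{Th}\label{Cantor}
Suppose that the~$A_j$ do not all commute, and let~$B\subset\R^{1+d}$ be an open ball. There is a bounded continuous solution of~$Lu=0$ such that
\begin{equation*}
\nabla_xu(t,\cdot)=b\nu_t+h_t\quad\hbox{for every }t.
\end{equation*}
Here~$b\ne0$ is a constant matrix, $h_t$ is a continuous function of~$t$ with values in~$L^p_{\mathrm{loc}}(\R^d)$ for all~$p<2$, and~$\nu_t\geq0$ is a singular measure supported in~$\{x\mid(t,x)\in B\}$. The mass of~$\nu_t$ is continuous in~$t$ and is not identically zero.
\end{Th}
Commutativity also appears in the theorems of Brenner~\cite{Br} and Rauch~\cite{Ra} on the failure of~$L^p$ and~$\BV$ estimates. Nothing blows up in Theorem~\ref{Cantor}: the variation stays locally bounded, while a Cantor part is created and then destroyed.

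Measures of small dimension behave differently. By~\cite{ADHR}, a measure that solves the wave equation on~$\R^{1+2}$ has dimension at least~$2$. Its total variation is not controlled by the data (see~\cite{Li}). Nevertheless, its thin part is controlled, with no loss of derivatives. A light ray is a line~$\{(t,z-t\omega)\mid t\in\R\}$ with~$|\omega|=1$.
\begin{Th}\label{Thin}
Let~$\mu$ be a measure on~$\R^{1+2}$ that solves the wave equation and is finite on every slab~$|t|\leq R$. Let~$F\subset\{|t|\leq1\}$ be a Borel set of packing dimension at most~$s<\frac52$. Then, for every non-degenerate closed interval~$I\subset[-1,1]$,
\begin{equation}\label{ThinEstimate}
|\mu|(F)\leq C(s,|I|)\,|\mu^s|(I\times\R^2).
\end{equation}
If, moreover, $F$ meets every light ray in a set of zero length, then~$|\mu|(F)=0$.
\end{Th}
In particular, the jump part of an arbitrary~$\BV$ solution cannot emerge from a slab in which the gradient is summable. For bounded solutions, the classical law holds in all dimensions, with no smoothness assumed for the jump set. Put~$Q(w)=(|w|^2,A_1w\cdot w,\ldots,A_dw\cdot w)$.
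\begin{Th}\label{Jumps}
Let~$u\in\BV_{\mathrm{loc}}\cap L^\infty_{\mathrm{loc}}$ be a real solution of~$Lu=0$ on~$\R^{1+d}$, with jump set~$J$, normal~$\mathbf n$, and jump~$[u]$. Then the measure~$\psi(\mathbf n)Q([u])\,\mathcal H^d|_J$ is divergence free for every even continuous function~$\psi$ on~$S^d$. If the eigenvalues of~$\sum\eta_jA_j$ have constant multiplicities for~$\eta\ne0$, then the image of~$|[u]|^2\mathcal H^d|_J$ under the map~$(t,x)\mapsto(t,x,\pm\mathbf n)$ is invariant under the flow along rays.
\end{Th}

Theorems~\ref{Criterion} and~\ref{Cantor} are proved by a kind of Riesz product, whose increments are sums of plane waves. Outside a given set, these waves are squeezed into a Besicovitch set. There they keep their energy, but become small in~$L^p$, $p<2$. The effect goes back to Fefferman~\cite{Fe}, and the iteration resembles Aleksandrov's construction of inner functions~\cite{Al}. The geometric ingredient is Lemma~\ref{Density}. It is a quantitative multidimensional relative of the theorems of Davies~\cite{Da} and Falconer~\cite{Fa}, and its proof starts from a variant of Sawyer's construction~\cite{Sa}.

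To prove Theorem~\ref{Thin}, we show that waves emitted by a thin set cannot be squeezed. As in~\cite{GWZ}, we measure the energy on planks of all widths. We combine Wolff's bilinear theorem~\cite{Wo} with a reduction in the spirit of~\cite{TVV,BG}, and pass to~$L^1$ by a truncation similar to that of~\cite{KKL}. Theorem~\ref{Jumps} is elementary. It rests on Poliakovsky's observation~\cite{Po} that squared increments of a bounded~$\BV$ function detect only its jumps.

Section~\ref{s2} contains the proof of Theorems~\ref{Criterion} and~\ref{Cantor}, with Lemma~\ref{Density} postponed until Section~\ref{s3}. Section~\ref{s4} contains the proof of Theorems~\ref{Thin} and~\ref{Jumps}, with the main estimate postponed until Section~\ref{s5}. In Section~\ref{s6} we discuss sharpness and say what we have not proved.

\section{Proof of Theorems~\ref{Criterion} and~\ref{Cantor}}\label{s2}
The construction does not use the differential operator. Let~$\Gamma$ be a subset of~$\R^n\times\mathbb{C}^N$. A \emph{wave} is a finite sum of functions~$aF(\xi\cdot x)$, where~$(\xi,a)\in\Gamma$ and~$F$ is real, bounded, and smooth. An \emph{arc} is a smooth map~$s\mapsto(\xi(s),a(s))\in\Gamma$ on an open interval such that
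\begin{equation}\label{Wronskian}
\xi(s),\xi'(s),\ldots,\xi^{(n-1)}(s)\quad\hbox{are linearly independent for all }s.
\end{equation}
Let~$\Lambda(\Gamma)$ be the closure of the set of the values~$a(s)$ of all arcs. We write~$x=(x_1,x')$.
\begin{Th}\label{Construction}
Let~$\Phi\geq0$ be continuous and compactly supported, and let~$\eps\in(0,1)$. Let~$v\colon\R^n\to\mathbb{C}^N$ be bounded and continuous, with~$v(x)\in\Lambda(\Gamma)$ on~$\supp\Phi$. There is a uniform limit~$U$ of waves such that
\begin{equation*}
D_1U(\cdot,x')=v\nu_{x'}+h(\cdot,x')\quad\hbox{for every }x'\in\R^{n-1}.
\end{equation*}
Here~$\nu_{x'}\geq0$ is a singular measure on the line, supported in the section of~$\supp\Phi$ and weakly continuous in~$x'$. Its mass differs from~$\int\Phi\,dx_1$ by at most~$\eps$. The map~$x'\mapsto h(\cdot,x')$ is continuous with values in~$L^p_{\mathrm{loc}}(\R)$ for all~$p<2$.
\end{Th}
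For a fixed~$R$, put
\begin{equation*}
[f]_r=\sup_{x'\in[-R,R]^{n-1}}\ \int_{-R}^R|f(x_1,x')|^r\,dx_1.
\end{equation*}
This quantity is subadditive when~$r\leq1$. We will use the following averaging principle, in which~$\T=\R/\mathbb{Z}$. If~$\Theta$ is continuous on~$\R^n\times\T^m$ and the first coordinates of the vectors~$\eta_1,\ldots,\eta_m$ are linearly independent over~$\mathbb{Q}$, then
\begin{equation}\label{Averaging}
\int_{-R}^R\Theta(x,\lambda\eta_1\cdot x,\ldots,\lambda\eta_m\cdot x)\,dx_1\longrightarrow\int_{-R}^R\int_{\T^m}\Theta(x,y)\,dy\,dx_1,\qquad\lambda\to\infty,
\end{equation}
uniformly for bounded~$x'$. Indeed, for trigonometric polynomials in~$y$ with smooth coefficients this follows by integration by parts, and such polynomials are dense.
\begin{Le}\label{Density}
Let a smooth curve~$\xi$ satisfy~\eqref{Wronskian}, let~$0<r<1$, and let~$F\geq0$ be continuous on~$\R^n$. For every~$\eps>0$ there are finitely many points~$s_j$ and real functions~$b_j\in C_0^\infty(\R)$ such that~$\xi(s_j)\cdot e_1\ne0$ and
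\begin{equation*}
\Big[F(x)-\sum_jb_j^2(\xi(s_j)\cdot x)\Big]_r<\eps.
\end{equation*}
\end{Le}
The proof is given in Section~\ref{s3}. The next lemma is one step of the construction.
\begin{Le}\label{Step}
Let~$\Phi$ and~$v$ be as in Theorem~\ref{Construction}, with~$\supp\Phi\subset[-R,R]^n$. Let~$0<\gamma\leq\frac13$, $1\leq p<2$, $\eps>0$, and let a finite family of continuous functions~$\varphi$ be given. There are a wave~$U$ with~$|U|\leq\eps$ and a real continuous function~$V$ with~$|V|\leq\Phi$ such that
\begin{gather}
[D_1U-vV]_p^{1/p}\leq\|v\|_\infty e^{-1/(4\gamma^2)}[\Phi]_p^{1/p}+\eps,\label{Error}\\
[\Phi+V]_{1/2}\leq\Big(1-\frac{\gamma^2}{32}\Big)[\Phi]_{1/2}+\eps,\label{Root}\\
\Big|\int\varphi V\,dx_1\Big|\leq\eps\quad\hbox{for all }x'\hbox{ and all }\varphi\hbox{ in the family}.\label{Weak}
\end{gather}
\end{Le}
\begin{proof}
Take a small~$\kappa>0$. Choose a finite partition of unity~$\{\chi_i\}$ on~$\supp\Phi$ and, for each~$i$, an arc along which~$|a(s)-v(x)|<\kappa$ for all~$x\in\supp\chi_i$. Lemma~\ref{Density}, applied to these arcs, gives sums of squares~$M_i$ with~$\sum_i[M_i-\chi_i\Phi^2]_{p/2}<\kappa$. We list all their terms as~$b_j^2=b_j^2(\xi_j\cdot x)$, $j=1,\ldots,m$, where~$(\xi_j,a_j)\in\Gamma$, and put~$M=\sum b_j^2$. Then
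\begin{equation}\label{Squares}
[M-\Phi^2]_{p/2}<\kappa,\qquad\sum_j|a_j-v|^2b_j^2\leq\kappa^2\Phi^2+C\sum_i|M_i-\chi_i\Phi^2|,
\end{equation}
where~$C$ depends only on~$\|v\|_\infty$. Consider the functions
\begin{equation*}
Y(x,y)=\sqrt2\sum_jb_j\cos2\pi y_j,\qquad W(x,y)=\sqrt2\gamma\sum_ja_jb_j\cos2\pi y_j
\end{equation*}
on~$\R^n\times\T^m$, and let~$V(x,y)$ be the truncation of~$\gamma Y$ to the interval~$[-\Phi(x),\Phi(x)]$. These functions are continuous.

Fix~$x$ and regard them as random variables on~$\T^m$. They are symmetric, so~$\mathbb{E}V=0$. We have~$Y=\sqrt M\zeta$, where~$\zeta$ is a sum of independent cosines with variance~$1$ (if~$M(x)=0$, take any such~$\zeta$). Since~$\mathbb{E}e^{z\zeta}\leq e^{z^2/2}$, we get~$\mathbb{P}(|\zeta|>z)\leq2e^{-z^2/2}$. Therefore, the truncation~$X$ of~$\gamma\zeta$ to~$[-1,1]$ satisfies
\begin{equation*}
\|\gamma\zeta-X\|_2^2\leq\int_0^\infty4z\,e^{-(1+z^2)/(2\gamma^2)}\,dz=4\gamma^2e^{-1/(2\gamma^2)}.
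\end{equation*}
In particular, $\|X\|_2\geq\gamma/2$. Both~$\|\gamma Y-\gamma\Phi\zeta\|_2$ and~$\|V-\Phi X\|_2$ are at most~$|\sqrt M-\Phi|\leq|M-\Phi^2|^{1/2}$. Thus,
\begin{equation*}
\|W-vV\|_2\leq\|v\|_\infty\Big(e^{-1/(4\gamma^2)}\Phi+2|M-\Phi^2|^{1/2}\Big)+\Big(\sum_j|a_j-v|^2b_j^2\Big)^{1/2}.
\end{equation*}
Moreover, $\mathbb{E}\sqrt{1+X}\leq1-\frac18\mathbb{E}X^2$ by symmetry, so
\begin{equation*}
\mathbb{E}\sqrt{\Phi+V}\leq\Big(1-\frac{\gamma^2}{32}\Big)\sqrt\Phi+|M-\Phi^2|^{1/4}.
\end{equation*}
By~\eqref{Squares} and H\"older's inequality, for small~$\kappa$ the estimates~\eqref{Error}--\eqref{Weak} hold with~$\eps/2$ in place of~$\eps$ and~$W$ in place of~$D_1U$, provided that the integrals are also taken over~$\T^m$.

Now choose~$\omega_j>0$ such that the numbers~$\omega_j\xi_j\cdot e_1$ are linearly independent over~$\mathbb{Q}$, and substitute~$y_j=\lambda\omega_j\xi_j\cdot x$. Then~$W$ becomes~$D_1U$, where
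\begin{equation*}
U=\sum_ja_jF_j(\xi_j\cdot x),\qquad F_j(z)=\frac{\sqrt2\gamma}{\xi_j\cdot e_1}\int_{-\infty}^zb_j(w)\cos(2\pi\lambda\omega_jw)\,dw=O(\lambda^{-1}).
\end{equation*}
By~\eqref{Averaging}, all the requirements are met for large~$\lambda$.
\end{proof}

\paragraph{Proof of Theorem~\ref{Construction}.}
Let~$\Phi_0=\Phi$ be supported in~$[-R_0,R_0]^n$. Fix a sequence dense in~$C(\supp\Phi)$. At step~$k\geq1$, we apply Lemma~\ref{Step} to~$\Phi_{k-1}$ with
\begin{equation*}
\gamma^2=\frac1{9k},\qquad p=2-\frac1k,\qquad R=R_0+k,
\end{equation*}
and with~$2^{-k}\eps$ in place of~$\eps$. The test functions are~$1$, the first~$k$ terms of the dense sequence, and~$\psi_j=\min(1,\Phi_j)$, $j<k$. We obtain~$U_k$ and~$V_k$, and put~$\Phi_k=\Phi_{k-1}+V_k$. Then~$0\leq\Phi_k\leq2^k\Phi$, the series~$U=\sum U_k$ converges uniformly, and
\begin{equation*}
D_1(U_1+\ldots+U_k)=v\Phi_k-v\Phi+\sum_{j\leq k}(D_1U_j-vV_j).
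\end{equation*}
The right-hand side of~\eqref{Error} at step~$k$ is~$O(2^ke^{-9k/4}+2^{-k})$, which is summable. So the last sum converges in~$L^p_{\mathrm{loc}}(dx_1)$ for all~$p<2$, locally uniformly in~$x'$. Its limit minus~$v\Phi$ is~$h$.

By~\eqref{Weak}, the measures~$\Phi_k(\cdot,x')\,dx_1$ converge weakly, uniformly in~$x'$, to measures~$\nu_{x'}$ of the required mass. By~\eqref{Root} and the divergence of the harmonic series, $[\Phi_j]_{1/2}\to0$. Finally,
\begin{equation*}
\int\psi_j\,dx_1\leq[\Phi_j]_{1/2},\qquad\int(1-\psi_j)\,d\nu_{x'}\leq\int(1-\psi_j)\Phi_j\,dx_1+2^{1-j}\leq[\Phi_j]_{1/2}+2^{1-j}.
\end{equation*}
Hence~$\nu_{x'}$ is singular.\qed

\medskip
We note that integrating singular measures~$\nu_{x'}$ over some or all of the coordinates~$x'$ gives a singular measure. Indeed, a non-zero absolutely continuous part would have non-zero absolutely continuous sections.

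\paragraph{Proof of Theorem~\ref{Criterion}.}
Assume the first condition. The semialgebraic set~$Z\setminus\{0\}$ is a finite union of connected real analytic manifolds on which~$A(\xi)$ has constant rank. The linear span~$E$ of one of them satisfies~$E^\perp\subset H$, since otherwise each of them would lie in a hyperplane~$v_j^\perp$ with~$v_j\notin H$.

Take an analytic chart of this manifold, defined on a ball, over which~$\ker A(\xi)$ has a smooth non-vanishing section. By analyticity, the image of the chart spans~$E$. A polynomial curve in the ball that passes close to the preimages of a basis of~$E$ gives an analytic curve~$\xi(s)$ spanning~$E$. Its Wronskian in~$E$ is not identically zero. So the set~$\Gamma=\{(\xi,a)\mid\xi\in E,\ A(\xi)a=0\}$ contains an arc with~$a(s)\ne0$, if~$E$ plays the role of~$\R^n$. We apply Theorem~\ref{Construction} in~$E$ with a constant~$v\ne0$, with~$\Phi\ne0$, and with small~$\eps$. We extend~$U$ to be constant along~$E^\perp$. Waves are annihilated by~$A(D)$, and~$U$ is bounded. Thus~$\mu=D_1U$ is the required measure.

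Conversely, let~$Z\subset\bigcup v_j^\perp$ with~$v_j\notin H$, and let~$\mu$ be a tempered solution. Then~$\hat\mu$ is supported in~$Z$ and has finite order, say less than~$k$. By Theorem~2.3.3 of~\cite{H}, $\prod_j(v_j\cdot\xi)^k\hat\mu=0$. The difference operator~$\Delta_v$ with step~$v$ is the derivative along~$v$ followed by convolution with a measure on a segment. Therefore, $\prod_j\Delta_{v_j}^k\mu=0$, and, taking singular parts, $\prod_j\Delta_{v_j}^k\mu^s=0$. If~$v\notin H$, then~$\Delta_v$ acts injectively on the measures supported within a bounded distance of~$H$, because none of them except zero is~$v$-periodic. So the second condition fails.\qed

\paragraph{Proof of Theorem~\ref{Cantor}.}
Here~$Z=\{(\tau,\eta)\mid\det(\tau+\sum\eta_jA_j)=0\}$. Suppose that~$Z$ is covered by finitely many hyperplanes. Then all the eigenvalues of~$\sum\eta_jA_j$ are linear in~$\eta$ on some open set, and the determinant is a product of linear forms. By the Motzkin--Taussky theorem~\cite{MT}, symmetric matrices with this property commute, a contradiction.

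So the preceding proof gives a curve~$\xi(s)$ in~$Z$ that satisfies~\eqref{Wronskian} in~$\R^{1+d}$, together with real vectors~$a(s)\ne0$ in the kernel of the symbol. The spatial part of~$\xi(s)$ is non-zero. Apply Theorem~\ref{Construction} to~$\Gamma=\{(\xi(s),a(s)\otimes\xi(s))\}$, with~$x_1$ the first spatial variable, $v=a(s_0)\otimes\xi(s_0)$, a non-zero~$\Phi$ supported in~$B$, and small~$\eps$. If~$U$ is a wave, then its column~$u=Ue_1$ satisfies~$Lu=0$ and~$\nabla u=D_1U$. Both identities are preserved by uniform limits, and so is the spatial part of the second one on each slice~$t=\mathrm{const}$. It remains to integrate over~$x_2,\ldots,x_d$.\qed

\section{Proof of Lemma~\ref{Density}}\label{s3}
We start with a statement in two variables. Call a function~$G(y,t)$ \emph{admissible} if it is a finite sum~$\sum g_j(y+\sigma_jt)$, where~$\sigma_j\in\R$ and the~$g_j\geq0$ are continuous and~$1$-periodic. If~$G$ is admissible and~$m\in\mathbb{N}$, then~$G(my,t)$ is admissible as well.
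\begin{Le}\label{Plane}
Let~$0<r<1$, and let~$F\geq0$ be continuous on~$[-l,l]$. For every~$\eps>0$ there is an admissible~$G$ such that
\begin{equation*}
\int_0^1|G(y,t)-F(t)|^r\,dy<\eps\quad\hbox{for all }t\in[-l,l].
\end{equation*}
\end{Le}
\begin{proof}
Let~$I$ and~$J$ be disjoint non-empty compact subsets of~$[-l,l]$. We claim that for every integer~$q\geq2$ there is an admissible~$G$ such that
\begin{equation}\label{Blinds}
\int_0^1G\,dy=1\hbox{ for all }t,\qquad G\leq C\hbox{ for }t\in I,\qquad\big|\{y\in[0,1]\mid G\ne0\}\big|\leq\frac Cq\hbox{ for }t\in J,
\end{equation}
where~$C$ does not depend on~$q$.

Let~$\rho=\dist(I,J)$, let~$t_1<\ldots<t_N$ be a~$\frac1q$-net in~$J$, and put~$\ell_k(t)=e^{-t_k/\rho}(t-t_k)$. These functions are uniformly bounded on~$[-l,l]$. For~$t\in I$ we have~$|t-t_{k+1}|\leq|t-t_k|e^{(t_{k+1}-t_k)/\rho}$, and so
\begin{equation*}
|\ell_1(t)|\geq\ldots\geq|\ell_N(t)|\geq c=\rho e^{-l/\rho}.
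\end{equation*}
For~$d\in\{0,\ldots,q-1\}^N$, put~$X_d(t)=\sum_kd_kq^{-k}\ell_k(t)$. If~$d$ and~$d'$ first differ at the place~$k$ and~$t\in I$, then
\begin{equation*}
|X_d(t)-X_{d'}(t)|\geq|\ell_k(t)|\Big(q^{-k}-(q-1)\sum_{k<i\leq N}q^{-i}\Big)\geq cq^{-N}.
\end{equation*}
Let~$\beta\geq0$ be a continuous function supported in~$[0,c]$ with integral~$1$. The function~$\sum_d\beta\big(q^N(y-X_d(t))\big)$ has integral~$1$ in~$y$ and is supported in an interval independent of~$q$. It does not exceed~$\max\beta$ when~$t\in I$. If~$t\in J$, then~$|\ell_k(t)|\lesssim\frac1q$ for some~$k$. Once~$d_1,\ldots,d_{k-1}$ are fixed, $X_d(t)$ varies by~$O(q^{-k})$. So the support is covered by~$q^{k-1}$ intervals of length~$O(q^{-k})$. Since each~$X_d$ is affine, the periodization of our function in~$y$ is admissible. This proves~\eqref{Blinds}.

Now put~$\bar G=\frac1K\sum_{i=1}^KG(m^iy,t)$. As~$m\to\infty$, the scalar products of different functions~$G(m^iy,t)-1$ in~$L^2(dy)$ tend to zero uniformly in~$t$. Thus, for large~$m$,
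\begin{equation*}
\int_0^1|\bar G-1|^2\,dy\leq\frac{2C}K\hbox{ for }t\in I,\qquad\int_0^1\bar G^r\,dy\leq\Big(\frac{CK}q\Big)^{1-r}\hbox{ for }t\in J.
\end{equation*}
The second estimate is H\"older's inequality. We choose~$K$, then~$q$, then~$m$. For any~$\eta>0$ we obtain an admissible function of mean~$1$ with~$\int|\bar G-1|^r\,dy\leq\eta$ on~$I$ and~$\int\bar G^r\,dy\leq\eta$ on~$J$. If~$J$ is empty, the function~$\bar G=1$ has these properties.

Finally, take~$\kappa>0$. For~$1\leq i\leq\max F/\kappa$, let~$\bar G_i$ correspond to the sets~$\{F\geq i\kappa\}$ and~$\{F\leq(i-1)\kappa\}$. Each~$t$ lies outside both sets for at most one~$i$, and~$\int\bar G_i^r\,dy\leq1$ always. Hence
\begin{equation*}
\int_0^1\Big|\kappa\sum_i\bar G_i-F\Big|^r\,dy\leq\kappa^r\Big(2+\frac{\eta\max F}\kappa\Big).
\end{equation*}
It remains to choose~$\kappa$, and then~$\eta$.
\end{proof}

\paragraph{Proof of Lemma~\ref{Density}.}
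By~\eqref{Wronskian}, we may pass to a relatively compact subinterval on which~$\xi(s)\cdot e_1$ is bounded away from zero. Replacing~$\xi(s)$ by~$e^{cs}\xi(s)$ changes neither~\eqref{Wronskian} nor the assertion. For large~$c$ it gives~$\xi^{(k)}(s)\cdot e_1\ne0$ for all~$s$ and all~$k<n$.

Let~$\mathcal C$ be the set of the functions~$F$ for which the assertion holds. It is closed under sums and under limits with respect to~$[\,\cdot\,]_r$. Put
\begin{equation*}
\pi_s^kx=\big(\xi(s)\cdot x,\ldots,\xi^{(k)}(s)\cdot x\big).
\end{equation*}
We prove by induction on~$k$ that~$F\circ\pi_s^k\in\mathcal C$ for all~$s$ and all continuous~$F\geq0$ on~$\R^{k+1}$. The case~$k=0$ is clear, and the case~$k=n-1$ is the lemma.

To pass from~$k$ to~$k+1$, it suffices (by a partition of unity) to consider products~$F_1(\pi_s^kx)F_2(\xi^{(k+1)}(s)\cdot x)$ with~$F_1,F_2\geq0$. Apply Lemma~\ref{Plane} to~$F_2$ on a sufficiently long interval, and let~$G=\sum g_j(y+\sigma_jt)$ be the result. By the induction hypothesis, for small~$\delta>0$ the function
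\begin{equation*}
M_\delta(x)=\sum_jF_1\big(\pi^k_{s+\delta\sigma_j}x\big)\,g_j\big(\delta^{-1}\xi^{(k)}(s+\delta\sigma_j)\cdot x\big)
\end{equation*}
belongs to~$\mathcal C$. By Taylor's formula and the uniform continuity of the~$g_j$,
\begin{equation*}
M_\delta(x)-F_1(\pi_s^kx)\,G\big(\delta^{-1}\xi^{(k)}(s)\cdot x,\ \xi^{(k+1)}(s)\cdot x\big)\to0,\qquad\delta\to0,
\end{equation*}
uniformly on~$[-R,R]^n$. Now~\eqref{Averaging} gives~$\limsup_{\delta\to0}[M_\delta-F_1F_2]_r\leq C\eps$, where~$C$ does not depend on~$\eps$. Thus~$F_1F_2\in\mathcal C$.\qed

\section{Proof of Theorems~\ref{Thin} and~\ref{Jumps}}\label{s4}
We work on the slab~$S=[-1,1]\times\R^2$. Fourier multipliers and convolutions act in~$x$ only. Let~$\delta$ be a small dyadic number, and let~$\lambda=\delta^{-2}$. A \emph{plank} of width~$r\in[\delta,1]$ and direction~$\omega\in S^1$ is a set of the form
\begin{equation}\label{Plank}
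T=\big\{(t,x)\in S\ \big|\ |y_1|,|y_2|\leq1\big\},\qquad y_1=\frac{(x-z)\cdot\omega+t}{r^2},\quad y_2=\frac{(x-z)\cdot\omega^\perp}r.
\end{equation}
Fix~$\alpha\in(0,2)$ and put
\begin{equation*}
m(r)=\delta^3\Big(\frac r\delta\Big)^\alpha,\qquad\|g\|_{X^p}^p=\sup_T\frac1{m(r)}\int_T|g|^p,
\end{equation*}
where the supremum is taken over the planks of all widths. Let~$\beta$ be a real smooth function supported in~$[\frac18,8]$ and equal to~$1$ on~$[\frac14,4]$. Consider the operator
\begin{equation*}
Pg(t)=\int_{-1}^1e^{i(t-t')|D|}\beta(|D|/\lambda)\,g(t')\,dt'.
\end{equation*}
The constants in the next two lemmas do not depend on~$\delta$.
\begin{Le}\label{MainEstimate}
There is~$p=p(\alpha)>2$ such that~$\|Pg\|_{X^p}\lesssim\|g\|_{X^2}$.
\end{Le}
The proof is given in Section~\ref{s5}.
\begin{Le}\label{Transfer}
Let~$u=e^{\pm it|D|}f$, where~$f\in L^1(\R^2)$ has spectrum in~$\{\lambda/4\leq|\xi|\leq4\lambda\}$. Then, for every interval~$I\subset[-1,1]$,
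\begin{equation*}
\int_S|ug|\leq C(\alpha,|I|)\,\|g\|_{X^2}\|u\|_{L^1(I\times\R^2)}.
\end{equation*}
\end{Le}
\begin{proof}
By conjugation, we may take the plus sign. Let~$N$ be the supremum of~$\int_S|ug|$, or equivalently of~$|\int_Su\bar g|$, over~$\|g\|_{X^2}\leq1$. It is finite, because~$|u|\leq C_\lambda|f|*(1+|x|)^{-3}$ on~$S$. For every~$t$,
\begin{equation*}
\int_Su\bar g=\int_{\R^2}u(t)\overline{Pg(t)}\,dx.
\end{equation*}
We average this identity over~$I$ and split~$Pg$ at a level~$K$. By Lemma~\ref{MainEstimate},
\begin{equation*}
\big\|Pg\cdot1_{\{|Pg|>K\}}\big\|_{X^2}^2\leq K^{2-p}\|Pg\|_{X^p}^p\lesssim K^{2-p}.
\end{equation*}
Thus~$|I|N\leq K\|u\|_{L^1(I\times\R^2)}+CK^{1-p/2}N$. For large~$K$, the last term is absorbed.
\end{proof}

\paragraph{Proof of Theorem~\ref{Thin}.}
We may assume that~$s\geq2$. Choose numbers
\begin{equation*}
s-1<\sigma_0<\sigma<\tfrac32,\qquad2\sigma-1<\alpha<2.
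\end{equation*}
The set~$F$ is covered by countably many compact sets of upper box dimension less than~$\sigma_0+1$. By the Hahn decomposition and regularity, we may assume that~$\mu$ is real, that~$F$ itself is such a compact set, and that~$\nu=\mu|_F\geq0$.

For~$\varphi\in C_0^\infty(\R^2)$, the projection of~$\varphi(x)\mu$ to the~$t$-axis is a continuous function, since its second derivative is a measure. So~$\mu$ vanishes on~$N\times\R^2$ whenever~$|N|=0$, and we may write~$\nu=\nu_t\,dt$.

First, we select the scales. For~$(t,x)\in F$ and~$i\in\mathbb{Z}$, put~$b_i=2^{\sigma i}\nu_t(B(x,2^{-i}))$. Let~$G_j$ be the set of the points for which~$b_j>0$ and~$b_i\leq b_j$ for all~$i\leq j$. We estimate~$\nu(G_j)$ as in the Pliss lemma. The number of dyadic squares of side~$2^{-k-1}$ that meet the section~$F_t$, integrated over~$t$, is~$o(2^{\sigma_0k})$. Therefore, outside a set of~$\nu$-measure~$o(1)$, we have~$b_k\geq2^{(\sigma-\sigma_0)k}$ and also~$\sup_{i\leq0}b_i\leq\nu_t(\R^2)\leq k$. The running maximum of the~$b_i$ grows only at the indices~$j$ with~$(t,x)\in G_j$, and each time by a factor of at most~$2^\sigma$. So there are at least~$((\sigma-\sigma_0)k-\log_2k)/\sigma$ such indices in~$[1,k]$. Integrating, we get
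\begin{equation}\label{Good}
\limsup_{j\to\infty}\nu(G_j)\geq\Big(1-\frac{\sigma_0}\sigma\Big)\nu(F).
\end{equation}
We replace the~$G_j$ by compact subsets that still satisfy~\eqref{Good}. Let~$E_j$ be the closed~$2^{-j}$-neighborhood of~$G_j$ in the variable~$x$.

Fix~$t$, and let~$\{x_l\}$ be a maximal~$2^{-j}$-separated subset of the section of~$G_j$. The discs~$B_l=B(x_l,2^{-j})$ cover this section and have bounded overlap. If~$\mathcal D$ is a disc of radius~$\rho\geq2^{-j}$ and~$x_l\in\mathcal D$, then
\begin{equation*}
0<\sum_{x_i\in\mathcal D}\nu_t(B_i)\lesssim\nu_t(B(x_l,3\rho))\lesssim(2^j\rho)^\sigma\nu_t(B_l).
\end{equation*}
Summing over~$l$, we see that~$\mathcal D$ contains~$O((2^j\rho)^\sigma)$ points~$x_l$. A section of a plank~$T$ of width~$r$ is covered by~$O(r^{-1})$ discs of radius~$r^2$. So, for~$\lambda\asymp2^j$,
\begin{equation}\label{Sparse}
|E_j\cap T|\lesssim r^{-1}\Big(\frac r\delta\Big)^{2\sigma}\delta^4=\Big(\frac r\delta\Big)^{2\sigma-1-\alpha}m(r).
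\end{equation}
In particular, $\|1_{E_j}\|_{X^2}\lesssim1$.

Next, we show that~$\mu$ oscillates on~$E_j$. Take a Schwartz function~$\phi\geq0$ with compact spectrum such that~$\phi\geq1$ on~$B(0,2)$. Take a real Schwartz function~$\eta$ with~$\hat\eta=1$ near the origin, and put~$\psi=\phi-\phi*\eta_K$, where~$\eta_K=K^{-2}\eta(\cdot/K)$. The spectrum of~$\psi$ lies in an annulus, and~$|\phi*\eta_K|\lesssim K^{-2}(1+|x|/K)^{-3}$ uniformly in~$K\geq1$. Let~$\psi_j=2^{2j}\psi(2^j\cdot)$. By the definition of~$G_j$,
\begin{equation*}
\psi_j*\nu_t\geq2^{2j}\nu_t(B_l)\big(1-CK^{\sigma-2}\big)\quad\hbox{on }B_l.
\end{equation*}
We fix a large~$K$ and obtain~$\int_{E_j}|\psi_j*\nu|\gtrsim\nu(G_j)$. The set~$F$ is closed and~$\mu-\nu$ is concentrated outside it, so~$\int_{E_j}|\psi_j*(\mu-\nu)|\to0$ by dominated convergence. Therefore, the functions~$u_j=\psi_j*\mu$ satisfy
\begin{equation}\label{Lower}
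\nu(F)\lesssim\limsup_{j\to\infty}\int_{E_j}|u_j|.
\end{equation}

Split~$u_j$ into a bounded number of Littlewood--Paley pieces~$w$, with spectra as in Lemma~\ref{Transfer} and~$\lambda\asymp2^j$. Split each~$w$ into the half-waves~$\frac12(w\mp i|D|^{-1}D_tw)$. If~$\lambda|I|\geq1$, then, in the norm of~$L^1(I\times\R^2)$,
\begin{equation*}
\|D_tw\|\lesssim\lambda\|w\|+\lambda^{-1}\|D_t^2w\|=\lambda\|w\|+\lambda^{-1}\|\Delta w\|\lesssim\lambda\|w\|.
\end{equation*}
So the norms of the half-waves are~$O(\|u_j\|)$, and Lemma~\ref{Transfer} gives
\begin{equation}\label{Upper}
\int_{E_j}|u_j|\lesssim\max_{\lambda\asymp2^j}\|1_{E_j}\|_{X^2}\cdot\|u_j\|_{L^1(I\times\R^2)}.
\end{equation}
Since~$\int\psi=0$, the upper limit of the last factor is at most~$\|\psi\|_1|\mu^s|(I\times\R^2)$. This proves~\eqref{ThinEstimate}.

Now let~$F$ meet every light ray in a null set. Then the length of the part of a light ray lying within~$\eps$ of~$F$ tends to zero with~$\eps$, uniformly over all rays. Otherwise, by compactness, some limit ray would meet every neighborhood of~$F$, and hence~$F$ itself, in a set whose length is bounded from below. It follows that, for each fixed~$M$, we have~$|E_j\cap T|=o(\delta^3)$ uniformly over the planks of width at most~$M\delta$. For wider planks we use~\eqref{Sparse}, in which the exponent is negative. Thus~$\|1_{E_j}\|_{X^2}\to0$, and~$\nu(F)=0$ by~\eqref{Lower} and~\eqref{Upper}.\qed

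\paragraph{Proof of Theorem~\ref{Jumps}.}
Fix a unit vector~$z\in\R^{1+d}$. The function~$w_\eps=u(\cdot+\eps z)-u$ is a locally square summable solution, so~$Q(w_\eps)$ is divergence free (mollify). We claim that, in the sense of distributions,
\begin{equation}\label{JumpLimit}
\eps^{-1}Q(w_\eps)\to|z\cdot\mathbf n|\,Q([u])\,\mathcal H^d|_J.
\end{equation}
Let~$f$ be a function of bounded variation on the line. Then~$\eps^{-1}Q(f(\cdot+\eps)-f)$ tends to the sum of the point masses~$Q([f])$ placed at the jumps. Indeed, away from finitely many jumps the increments of~$f$ are uniformly as small as we wish, whereas~$\eps^{-1}\int|f(\cdot+\eps)-f|\leq\Var f$. The same inequality gives the majorant~$C\|f\|_\infty\Var f$. We apply this to the restrictions of~$u$ to the segments parallel to~$z$. For almost every segment, the jumps of the restriction are those of~$u$ (see~\cite{AFP}, Theorem~3.108). Dominated convergence and the area formula give~\eqref{JumpLimit}.

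The functions~$|z\cdot\mathbf n|$ span a dense subspace of the even continuous functions on the sphere, by the injectivity of the cosine transform (see~\cite{Sch}). This proves the first assertion.

Write~$\mathbf n=(\tau,\eta)$. The jump part of the equation says that~$[u]$ is an eigenvector of~$\sum\eta_jA_j$ with the eigenvalue~$\omega(\eta)=-\tau$. If the multiplicities are constant, then~$\omega$ is smooth, and differentiation of the eigenvalue equation gives~$Q([u])=|[u]|^2(1,\nabla\omega(\eta))$. So the lifted measure is annihilated by~$D_t+\nabla\omega(\eta)\cdot\nabla_x$, which generates the flow along rays.\qed

\section{Proof of Lemma~\ref{MainEstimate}}\label{s5}
An \emph{arc of size}~$r$ now means a dyadic arc of~$S^1$ of length~$2\pi r$, where~$\delta\leq r\leq r_0=2^{-6}$. Take a standard smooth partition of unity~$\{\chi_\theta\}$ indexed by the arcs~$\theta$ of size~$\delta$, with~$\chi_\theta$ supported in the concentric arc~$\frac32\theta$. For any arc~$\tau$, let~$P_\tau$ be defined in the same way as~$P$, with the multiplier
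\begin{equation*}
\beta_\tau(\xi)=\beta(|\xi|/\lambda)\sum_{\theta\subset\tau}\chi_\theta(\xi/|\xi|).
\end{equation*}
We write~$\tau\sim\tau'$ if the arcs have the same size and are separated by one or two arcs of this size.

We need two estimates for free waves. Let~$f$ and~$f'$ have spectra in the supports of~$\beta_\tau$ and~$\beta_{\tau'}$, where~$\tau\sim\tau'$ have size~$r$. For every~$q>\frac53$,
\begin{equation}\label{Bilinear}
\big\|e^{it|D|}f\cdot e^{it|D|}f'\big\|_{L^q(\R^3)}\lesssim\lambda^{2-\frac3q}r^{1-\frac3q}\|f\|_2\|f'\|_2.
\end{equation}
For~$\lambda\asymp r\asymp1$ this is Theorem~1 of~\cite{Wo}, and the general case follows by a Lorentz transformation and a dilation. Next, let~$T$ be a plank of width~$\rho$, and suppose that the spectrum of~$f$ makes an angle~$\gtrsim r$ with its direction. Then
\begin{equation}\label{Flux}
\big\|e^{it|D|}f\big\|_{L^2(T)}\lesssim\frac\rho r\|f\|_2.
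\end{equation}
Indeed, let the direction be~$e_1$. On the plane~$x_1+t=c$, the phase equals~$c\xi_1+t(|\xi|-\xi_1)+x_2\xi_2$. The map~$\xi\mapsto(|\xi|-\xi_1,\xi_2)$ is injective for~$\xi_2\ne0$, and its Jacobian has modulus~$1-\xi_1/|\xi|\gtrsim r^2$. It remains to apply the Plancherel theorem and integrate over an interval of values of~$c$ of length~$2\rho^2$.

The following lemma allows us to localize these estimates with no loss.
\begin{Le}\label{Localization}
Let~$\tau$ have size~$r$. Let~$g$ be supported in a plank of width~$r$ whose direction is within~$20r$ of~$\tau$, and let~$y$ be the coordinates~\eqref{Plank} of this plank. Then
\begin{equation*}
|P_\tau g|\leq(1+|y|)^{-10}\sum_{k=0}^{10}\big|e^{it|D|}f_k\big|\quad\hbox{on }S,
\end{equation*}
where the spectra of the~$f_k$ lie in the support of~$\beta_\tau$ and~$\|f_k\|_2\lesssim\|g\|_2$.
\end{Le}
\begin{proof}
Let the direction be~$e_1$ and~$z=0$. Put~$\xi=(\lambda\eta_1,\lambda r\eta_2)$ and~$M=\lambda r^2=(r/\delta)^2\geq1$. Then
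\begin{equation*}
x\cdot\xi+t|\xi|=M\big(y\cdot\eta+t\varphi(\eta)\big),\qquad\varphi(\eta)=r^{-2}\Big(\sqrt{\eta_1^2+r^2\eta_2^2}-\eta_1\Big).
\end{equation*}
On the support of~$\beta_\tau$, we have~$\eta_1\asymp1$ and~$|\eta_2|\lesssim1$. There the derivatives of~$\varphi$ are bounded, and the~$\eta$-derivatives of~$\beta_\tau$ of order~$k$ are~$O(M^{k/2})$. Up to a constant factor,
\begin{equation*}
P_\tau g(t,x)=\int e^{iMy\cdot\eta}\,e^{iMt\varphi}\beta_\tau\int_Se^{-iM(y'\cdot\eta+t'\varphi)}g(t',x')\,dx'\,dt'\,d\xi.
\end{equation*}
Multiplication by~$(1+|y|^2)^5$ amounts to applying~$(1-M^{-2}\Delta_\eta)^5$ to the expression after the first exponential. This replaces~$\beta_\tau$ by a polynomial in~$t,t',y'$ of degree at most~$10$, whose coefficients are bounded functions supported in~$\supp\beta_\tau$. We collect the powers of~$t$. Since~$t'$ and~$y'$ are bounded on the support of~$g$, the Plancherel theorem finishes the proof.
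\end{proof}
The planks of a given width and direction include a tiling of~$S$ indexed by~$\mathbb{Z}^2$. For two tiles, let~$w(T,T')=(1+|k-k'|)^{-10}$, where~$k$ and~$k'$ are their indices. Since~$\alpha<2$, we can fix~$q>\frac53$ such that
\begin{equation*}
\kappa=3-q-\alpha(q-1)>0.
\end{equation*}
\begin{Le}\label{Global}
If~$\|g\|_{X^2}\leq1$, then~$\int_S|P_{\tau_0}g|^{2q}\lesssim\|g\|_2^2$ for every arc~$\tau_0$.
\end{Le}
\begin{proof}
We first note the pointwise inequality
\begin{equation}\label{Broad}
|P_{\tau_0}g|\leq2\max_\theta|P_\theta g|+2\sum_r\ \max_{\tau\sim\tau'\text{ of size }r}|P_\tau g\cdot P_{\tau'}g|^{1/2}.
\end{equation}
To see this, split two consecutive arcs of size~$2r$ into four arcs of size~$r$. Discard the end arc for which~$|P_\tau g|$ is smaller at the given point, and do the same with the remaining three. Each discarded term is at most the corresponding maximum in~\eqref{Broad}, and two consecutive arcs of size~$r$ are left. We start with the two halves of~$\tau_0$ and repeat this until~$r=\delta$.

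The support of~$\beta_\theta$ has area~$O(\delta^{-3})$. By Lemma~\ref{Localization} and Bernstein's inequality, $|P_\theta g|\lesssim\delta^{-3/2}m(\delta)^{1/2}=1$. Hence
\begin{equation*}
\int_S\max_\theta|P_\theta g|^{2q}\lesssim\sum_\theta\|P_\theta g\|_2^2\lesssim\|g\|_2^2.
\end{equation*}

Now fix~$r$. Let~$g_\tau$ be obtained from~$g$ by a smooth Fourier cutoff adapted to the~$\lambda\times\lambda r$ sector over~$\tau$ and equal to~$1$ on~$\supp\beta_\tau$. The kernels of these cutoffs are bounded in~$L^1$, and the norm of~$X^2$ is invariant under shifts in~$x$. Therefore,
\begin{equation*}
P_\tau g=P_\tau g_\tau,\qquad\|g_\tau\|_{X^2}\lesssim1,\qquad\sum_\tau\|g_\tau\|_2^2\lesssim\|g\|_2^2.
\end{equation*}
Let~$\tau\sim\tau'$. Tile~$S$ by planks of width~$r$ directed to the center of~$\tau$, and put
\begin{equation*}
a(T)=\sum_{T'}w(T,T')\|g_\tau\|_{L^2(T')}.
\end{equation*}
Then~$a(T)^2\lesssim m(r)$ and~$\sum_Ta(T)^2\lesssim\|g_\tau\|_2^2$. Define~$a'(T)$ in the same way with~$g_{\tau'}$. Lemma~\ref{Localization} and~\eqref{Bilinear}, applied on each tile, give
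\begin{equation*}
\int_S|P_\tau g\cdot P_{\tau'}g|^q\lesssim\lambda^{2q-3}r^{q-3}\sum_T\big(a(T)a'(T)\big)^q\lesssim\lambda^{2q-3}r^{q-3}m(r)^{q-1}\|g_\tau\|_2\|g_{\tau'}\|_2.
\end{equation*}
The coefficient on the right equals~$(\delta/r)^\kappa$. We sum over the pairs and see that the~$L^{2q}$ norm of the term with index~$r$ in~\eqref{Broad} is~$O\big((\delta/r)^{\kappa/2q}\|g\|_2^{1/q}\big)$. These bounds form a geometric series.
\end{proof}

\paragraph{Proof of Lemma~\ref{MainEstimate}.}
Let~$\|g\|_{X^2}\leq1$, and let~$T_0$ be a plank of width~$\rho$ and direction~$\omega_0$. Covering~$T_0$ by a bounded number of planks, we may assume that~$\rho$ is dyadic and~$\rho\leq r_0$. Start with all the arcs of size~$r_0$, and keep bisecting every arc of size greater than~$\rho$ whose distance to~$\omega_0$ is less than its length. We obtain a decomposition~$P=\sum P_\tau$ with a bounded number of arcs of each size~$r\in[\rho,r_0]$.

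Fix one of these arcs~$\tau$, and tile~$S$ by planks of width~$r$ directed to its center~$\omega$. Since~$|\omega-\omega_0|\lesssim r$ and~$\rho\leq r$, the coordinates~\eqref{Plank} of this tiling vary by~$O(1)$ on~$T_0$. Let~$T_1$ be a tile that meets~$T_0$. For each tile~$T$ we have
\begin{equation*}
\|P_\tau(g1_T)\|_{L^2(T_0)}\lesssim w(T,T_1)\,\frac\rho r\,m(r)^{\frac12},\qquad\|P_\tau(g1_T)\|_{L^{2q}(S)}\lesssim m(r)^{\frac1{2q}}.
\end{equation*}
The first inequality follows from Lemma~\ref{Localization}, together with~\eqref{Flux} if~$r>\rho$ and with the conservation of the~$L^2$ norm if~$r=\rho$. The second is Lemma~\ref{Global}. Let~$\frac1p=\frac{1-\vartheta}2+\frac\vartheta{2q}$. By H\"older's inequality,
\begin{equation*}
\|P_\tau(g1_T)\|_{L^p(T_0)}\lesssim w(T,T_1)^{1-\vartheta}\Big(\frac\rho r\Big)^{1-\vartheta-\frac\alpha p}m(\rho)^{\frac1p}.
\end{equation*}
For small~$\vartheta>0$, we have~$10(1-\vartheta)>2$ and, since~$\alpha<2$, also~$1-\vartheta-\frac\alpha p>0$. We sum over~$T$ and~$\tau$ and get~$\|Pg\|_{L^p(T_0)}\lesssim m(\rho)^{1/p}$.\qed

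\section{Examples and conjectures}\label{s6}
For the wave equation on~$\R^{1+2}$, one may take~$\xi(s)=(1,\cos s,\sin s)$. Apply Theorem~\ref{Construction} to the pairs~$(\xi(s),c\xi(s))$, $c\in\R$. We see that every continuous field of unit light-like vectors is the polar of a non-zero compactly supported Cantor part of~$\nabla u$, where~$\Box u=0$. This is a converse to Theorem~\ref{Structure} for gradients of waves. Theorem~\ref{Cantor} covers the Maxwell system and the system of acoustics.

The exponent~$2$ in Theorem~\ref{Criterion} cannot be reached unless~$Z=\R^n$. Indeed, let~$\mathcal P$ be a non-zero~$N\times N$ minor of~$A(\xi)$, so that~$\mathcal P(D)\mu=0$. Suppose that~$\mu$ is locally square summable outside a compact set, and let~$\chi\in C_0^\infty$ equal~$1$ near this set. Then~$\mathcal P(D)(\chi\mu)=\mathcal P(D)f$ with~$f=(\chi-1)\mu\in L^2_{\mathrm{loc}}$. So~$\chi\mu\in L^2$ by Theorem~10.3.2 of~\cite{H}.

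Inequality~\eqref{ThinEstimate} fails for~$s=3$. To see this, we make our example finite on slabs. In the proof of Lemma~\ref{Step}, write~$\xi_j=(\tau_j,\eta_j)$ and multiply the~$j$-th term of~$W$ by~$\chi(x+t\eta_j/\tau_j)$. Here~$\chi\in C_0^\infty(\R^2)$, $0\leq\chi\leq1$, is fixed once and for all, so that these factors equal~$1$ on~$\supp\Phi$. Outside~$\supp\Phi$ we have~$V=0$, and the norm of~$W$ in~$L^2(\T^m)$ can only decrease, so~\eqref{Error} persists for the modified~$W$. Each factor is constant along the rays of its plane wave. Hence~$\Box$ maps the modified term to~$F_j'$ times a smooth function compactly supported in~$x$. This product is~$O(\lambda^{-1})$ in~$H^{-1}(\R^2)$. We subtract the solution with this right-hand side and zero data, which is~$O(\lambda^{-1})$ in~$L^2$ on any given slab. The iteration then gives a solution~$\nu+h$ supported in~$\{|x|\leq C+|t|\}$, with~$\nu$ as before.

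So the dimension at which propagation stops lies between~$\frac52$ and~$3$, and we have not determined it. The restriction~$\alpha<2$, which corresponds to~$s<\frac52$, is used twice in Section~\ref{s5}. Our proof also needs packing rather than Hausdorff dimension, because it works with one frequency at a time, and it is confined to two space variables. We believe that none of these restrictions is necessary.
\begin{Con}
Let a measure~$\mu$ solve the wave equation on~$\R^{1+d}$. If~$\mu$ is absolutely continuous in some time slab, then it vanishes on every Borel set of Hausdorff dimension less than~$d+1$.
\end{Con}

\end{document}
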